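\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\ace}{ace}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{Orbit Equivalent Substitution Dynamical Systems and Repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bezuglyi and Karpel proved that, for every primitive proper aperiodic substitution $\sigma$, telescoping and reordering its Bratteli diagram yields infinitely many pairwise non-isomorphic substitution systems that are strong orbit equivalent to $(X_\sigma,T_\sigma)$. We give a short proof of this theorem. The systems are distinguished by the number of times a long word can be repeated, and the strong orbit equivalence is the identity map of the path space. Neither complexity estimates nor dimension groups are needed. The same construction gives systems that are pairwise not Kakutani equivalent.
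\end{abstract}

\section{Introduction}

Giordano, Putnam and Skau \cite{GPS} classified minimal Cantor systems up to strong orbit equivalence by their dimension groups. Every such system is the Vershik map of an ordered Bratteli diagram \cite{HPS}, and its strong orbit equivalence class does not depend on the order. Primitive substitution systems are represented by stationary diagrams \cite{DHS,Forrest}. It is therefore natural to ask how many different substitution systems can be obtained from one stationary diagram by telescoping it and changing the order.

Bezuglyi and Karpel \cite[Theorem 3.1]{BK} showed that there are always infinitely many. Earlier, Werner \cite{W} had found two non-isomorphic substitution systems that are both strong orbit equivalent and Kakutani equivalent. More recent papers control the complexity \cite{CD1,CD2} or the number of asymptotic components \cite{ChD} inside an arbitrary strong orbit equivalence class, but the subshifts in those theorems are not required to be substitutional.

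The proof in \cite{BK}, the only one known to us, inserts all words of a given length into the image of a letter and then bounds the increments of the complexity function from below. It uses Perron--Frobenius estimates for the lengths of iterated words, the linear upper bound on the complexity of a primitive substitution, and Cassaigne's theorem \cite{C} that linear complexity has bounded increments. Strong orbit equivalence is deduced from the classification in \cite{GPS}.

The main result of this paper is a proof that uses none of these four tools. Let the words $\sigma^N(c)$ all begin with $a$ and end with $b$. We rearrange their inner letters to obtain a substitution of the form
\[
\zeta(c)=a^k\,c\cdots b .
\]
The prefix $a^k$ produces $k$-th powers of arbitrarily long words, and a sliding block code can damage such a power only near its ends. The letter $c$ after this prefix prevents powers of unbounded exponent. Letting $k$ grow, we get infinitely many isomorphism classes. Since the first and last letters have not been moved, the old and the new Vershik maps have the same orbits. Apart from basic properties of the objects involved, the proof quotes only the identification of a substitution system with its Bratteli--Vershik model \cite{DHS}, on which \cite{BK} also relies.

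Several ingredients are borrowed. The scheme of telescoping and reordering, and the device of placing $c$ after a common prefix in $\zeta(c)$, come from \cite{BK}. Our invariant is the asymptotic (or ultimate) critical exponent, a standard notion in combinatorics on words; see \cite{BKP}, and \cite{DP,FSV} for its behavior under morphisms. Its finiteness for primitive aperiodic substitutions is due to Moss\'e \cite{Mo}. We prove the special case we need by adapting the linear recurrence argument of \cite{DHS}. Our comparison of two Vershik maps is an elementary case of \cite[Theorem 2.1]{GPS}, which we also prove directly. What we add is the use of repetitions in place of complexity, and the choice of order that makes all the verifications short.

After the main proof we give three complements, none of which is used in it. We recover the version with growing alphabets \cite[Theorem 3.3]{BK} and the separation by complexity, and we show that the systems can be chosen pairwise not Kakutani equivalent. The separate result of \cite{BK} on diagrams with the least number of vertices is not considered here.

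\section{Preliminaries}

\subsection{Minimal Cantor systems}

Let $(X,T)$ and $(Y,S)$ be minimal homeomorphisms of Cantor sets. They are \emph{isomorphic} if $h\circ T=S\circ h$ for some homeomorphism $h\colon X\to Y$. They are \emph{strong orbit equivalent} if there are a homeomorphism $h\colon X\to Y$ and functions $n,m\colon X\to\mathbb Z$, each with at most one discontinuity, such that
\[
h(Tx)=S^{n(x)}h(x),\qquad h(T^{m(x)}x)=Sh(x)\qquad (x\in X).
\]
The functions $n,m$ are the \emph{orbit cocycles}. The systems are \emph{Kakutani equivalent} if their first return maps to some non-empty clopen sets are isomorphic.

\subsection{Bratteli diagrams}

We use the standard terminology of \cite{HPS,DHS}. A Bratteli diagram $B$ has levels $V_0=\{v_0\},V_1,V_2,\dots$ and a space $X_B$ of infinite paths starting at $v_0$. An \emph{order} on $B$ consists of a linear order on the edges entering each vertex $v\ne v_0$. It induces a lexicographic order on the set $E(v_0,v)$ of paths from $v_0$ to $v$. An order on a simple diagram is \emph{proper} if exactly one infinite path $x_{\min}$ consists of minimal edges and exactly one infinite path $x_{\max}$ consists of maximal edges.

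The \emph{Vershik map} $\phi$ of a proper order sends $x_{\max}$ to $x_{\min}$. If a path $x$ begins with a non-maximal element of some $E(v_0,v)$, then $\phi$ replaces this initial segment by its successor in $E(v_0,v)$ and keeps the rest of $x$. Telescoping a properly ordered diagram, with the lexicographic order on the new edges, gives a properly ordered diagram with an isomorphic Vershik map.

In a \emph{stationary} ordered diagram the levels $V_1,V_2,\dots$ are copies of an alphabet $\A$, and the same ordered edges are repeated between consecutive levels. The \emph{substitution read on the diagram} sends $c\in\A$ to the ordered list of the sources of the edges entering $c$. The edges leaving $v_0$ play no role in this definition. As in \cite{BK}, we take exactly one edge from $v_0$ to each vertex of $V_1$.

\subsection{Substitution dynamical systems}

The language $L_\sigma$ of a substitution $\sigma$ on $\A$ consists of the subwords of the words $\sigma^m(c)$, where $m\geq 0$ and $c\in\A$. The system $(X_\sigma,T_\sigma)$ is the shift on the two-sided sequences all of whose subwords lie in $L_\sigma$. We call $\sigma$ \emph{primitive} if, for some $m$, every $\sigma^m(c)$ contains every letter. For primitive $\sigma$ and $|\A|\geq2$, the system is minimal and each word of $L_\sigma$ occurs in it \cite{Q}. Such a $\sigma$ is \emph{aperiodic} if $X_\sigma$ has no periodic point, or equivalently if $X_\sigma$ is a Cantor set. Aperiodicity is a standing assumption in \cite{BK}; we state it explicitly.

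A substitution $\sigma$ is \emph{proper} if there are letters $a,b$, possibly equal, such that for all large $N$ every $\sigma^N(c)$ begins with $a$ and ends with $b$. A stationary ordered diagram is simple and properly ordered exactly when the substitution read on it is primitive and proper \cite{DHS}.

\begin{theorem}[{\cite[Proposition 16]{DHS}}]\label{model}
If the substitution $\sigma$ read on a stationary simple properly ordered Bratteli diagram is aperiodic, then the Vershik map of the diagram is isomorphic to $(X_\sigma,T_\sigma)$.
\end{theorem}

A word $w_1\cdots w_t$ \emph{has period} $n$ if $w_i=w_{i+n}$ for $1\le i\le t-n$.

\begin{definition}
For a subshift $X$, let $P_X(n)$ be the supremum of the lengths of the words of period $n$ that occur in points of $X$. The \emph{asymptotic critical exponent} of $X$ is
\[
\ace(X)=\limsup_{n\to\infty}\frac{P_X(n)}{n}.
\]
\end{definition}

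\begin{lemma}\label{invariant}
Isomorphic subshifts have the same asymptotic critical exponent.
\end{lemma}

\begin{proof}
Let $h\colon X\to Y$ be an isomorphism. By uniform continuity and shift invariance, there is $\rho$ such that $h(x)_i$ is a fixed function of $x_{i-\rho}\cdots x_{i+\rho}$. If $x$ has period $n$ on $[i,j]$, then $h(x)$ has period $n$ on $[i+\rho,j-\rho]$. Hence $P_Y(n)\ge P_X(n)-2\rho$ and $\ace(Y)\geq\ace(X)$. The reverse inequality follows by symmetry.
\end{proof}

\section{The strong orbit equivalence class of a primitive substitution}

We begin with the theorem of Bezuglyi and Karpel.

\begin{theorem}\label{main}
Suppose that an aperiodic substitution $\sigma$ is read on a stationary simple properly ordered Bratteli diagram $(B,\le)$. Then $B$ has telescopings $B_1,B_2,\dots$ carrying stationary proper orders $\le_1,\le_2,\dots$ with the following property. If $\zeta_n$ is the substitution read on $(B_n,\le_n)$, then every $(X_{\zeta_n},T_{\zeta_n})$ is strong orbit equivalent to $(X_\sigma,T_\sigma)$, and no two of these systems are isomorphic.
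\end{theorem}

\begin{proof}
\emph{Step 1: the new order.} Fix $k\ge1$. The substitution $\sigma$ is primitive and proper, and its alphabet $\A$ has at least two letters. So for large $N$ every $\sigma^N(c)$ begins with $a$, ends with $b$, and contains each letter at least $k+2$ times. Keeping the first and the last letter in place, rearrange $\sigma^N(c)$ into a word
\begin{equation}\label{form}
\zeta(c)=a^k\,c\,w_c\,b\qquad(c\in\A),
\end{equation}
where $w_c$ lists the remaining letters in any order. Each $\zeta(c)$ still contains every letter.

Let $B'$ be the telescoping of $B$ to the levels $0,1,N+1,2N+1,\dots$. Its lexicographic order, again denoted by $\le$, reads $\sigma^N$. Apply the rearrangement \eqref{form} to the edges entering $c$ at every level $\geq 2$. This gives a stationary order $\le'$ on $B'$ that reads $\zeta$ and has the same minimal and maximal edges as $\le$. In particular, $\le'$ is proper, with the same paths $x_{\min}$ and $x_{\max}$.

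\medskip
\emph{Step 2: repetitions.} Put $\ell=\max_c|\zeta(c)|$. We claim that $\zeta$ is aperiodic and
\begin{equation}\label{bounds}
k\le\ace(X_\zeta)\le2\ell^4 .
\end{equation}
The lengths $q_m=|\zeta^m(a)|$ tend to infinity, and $q_{m+1}\le\ell q_m$. The word $\zeta^m(a^k)\in L_\zeta$ has period $q_m$ and length $kq_m$, which gives the lower bound.

For the upper bound, set $u_0=a^k$ and $u_{m+1}=\zeta(u_m)a^k$, so that $|u_m|\ge q_m$. By \eqref{form} and induction on $m$,
\begin{equation}\label{prefix}
\zeta^{m+1}(c)\ \text{ begins with }\ u_mc\qquad(c\in\A).
\end{equation}
Given $n\geq1$, take the least $m\geq0$ with $q_m\ge n$; then $q_m\le\ell n$. Call the words $\zeta^{m+2}(c)$, $c\in\A$, \emph{blocks}.

No block has period $n$. Indeed, since $|u_m|\geq n$, in a word of period $n$ the letter that follows an occurrence of $u_m$ is determined by $u_m$. But each block contains $\zeta^{m+1}(d)$, and hence $u_md$, for every letter $d$.

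Each block is a subword of $\zeta^{m+3}(a)$, so its length is at most $\ell^3q_m\le\ell^4n$. Every word of $L_\zeta$ lies in a concatenation of blocks. If its length is at least $2\ell^4n$, it contains a whole block and so does not have period $n$. Thus $P_{X_\zeta}(n)<2\ell^4n$ for every $n$. This proves both aperiodicity and \eqref{bounds}.

\medskip
\emph{Step 3: strong orbit equivalence.} Let $\phi$ and $\psi$ be the Vershik maps of $\le$ and $\le'$ on $X_{B'}$. Both send $x_{\max}$ to $x_{\min}$. Any other path begins with a non-maximal element $\bar e$ of some $E(v_0,v)$. On the cylinder set of $\bar e$, the map $\phi$ replaces $\bar e$ by its $\le$-successor $\bar f$ and keeps the tail. The map $\psi$ also keeps the tail, while it runs through $E(v_0,v)$ in the order $\le'$. Therefore $\phi=\psi^t$ on this cylinder, where $t$ is the $\le'$-rank of $\bar f$ minus the $\le'$-rank of $\bar e$.

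The same holds with $\phi$ and $\psi$ interchanged. So the identity map of $X_{B'}$ is an orbit equivalence whose cocycles are locally constant off $x_{\max}$. By Theorem~\ref{model}, $\phi$ is isomorphic to $T_\sigma$ and $\psi$ is isomorphic to $T_\zeta$. Hence $(X_\zeta,T_\zeta)$ is strong orbit equivalent to $(X_\sigma,T_\sigma)$.

\medskip
\emph{Step 4: the sequence.} Let $(B_n,\le_n,\zeta_n)$ be the triple $(B',\le',\zeta)$ constructed for $k=k_n$, where $k_1=1$ and $k_{n+1}$ is any integer larger than $\ace(X_{\zeta_n})$. By \eqref{bounds}, such an integer exists and the numbers $\ace(X_{\zeta_n})$ strictly increase. Lemma~\ref{invariant} completes the proof.
\end{proof}

We turn to the complements. The second construction of \cite{BK} gives orbit equivalent systems on growing alphabets. Such a family can be obtained by recoding, and the equivalence is then strong.

\begin{corol}
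For every primitive aperiodic substitution $\tau$ there are primitive proper substitutions, on alphabets of strictly increasing cardinality, whose systems are pairwise non-isomorphic and strong orbit equivalent to $(X_\tau,T_\tau)$.
\end{corol}

\begin{proof}
By \cite{DHS}, $(X_\tau,T_\tau)$ is isomorphic to the system of a primitive proper substitution, so Theorem~\ref{main} applies. It remains to recode each $\zeta=\zeta_n$ on an arbitrarily large alphabet.

For $j\geq2$, the $j$-block substitution of $\zeta$ has as letters the words $z=z_1\cdots z_j\in L_\zeta$. Its $m$-th power sends $z$ to the list of the first $|\zeta^m(z_1)|$ subwords of length $j$ of $\zeta^m(z)$. It is primitive and generates a system isomorphic to $(X_\zeta,T_\zeta)$ \cite[Chapter 5]{Q}. It is proper because, for large $m$, all the words $\zeta^m(c)$ have the same first $j$ letters and the same last letter. Since $X_\zeta$ is infinite, the number of letters tends to infinity with $j$.
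\end{proof}

The freedom left in the words $w_c$ lets us separate the systems by complexity as well, still without Cassaigne's theorem. Let $p_\zeta(n)$ be the number of words of length $n$ in $L_\zeta$, and put $\gamma(\zeta)=\limsup_n p_\zeta(n)/n$. This number is finite for primitive $\zeta$ \cite{Q}. It is an isomorphism invariant, since a code as in Lemma~\ref{invariant} gives $p_Y(n)\le p_X(n+2\rho)$.

\begin{prop}
In Theorem~\ref{main} one can also arrange that the numbers $\gamma(\zeta_n)$ strictly increase to infinity.
\end{prop}

\begin{proof}
It suffices to achieve $\gamma(\zeta)\ge k/2$ in Step 1, and to require also $k_{n+1}>2\gamma(\zeta_n)$ in Step 4. Fix a letter $g\ne a$. Taking $N$ larger, let each $w_c$ end with $c$, and let $w_a$ contain the words $a^{2k}ga^jg$ for $0\le j\le k$. As in \eqref{prefix}, $\zeta^{m+1}(c)$ then ends with $cu_m'$, where $u'_m$ does not depend on $c$. Both $u_m$ and $u_m'$ are shorter than $q=q_{m+1}$.

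By \eqref{prefix}, each of the words
\[
R_j=\zeta^{m+1}(a^{2k}ga^j)\,u_m\qquad(0\le j<k)
\]
can be followed in $L_\zeta$ by both $a$ and $g$, and $|R_j|\ge 2kq$. For $i<j$, the words $R_i$ and $R_j$ have the common suffix $u_m'\zeta^{m+1}(a^i)u_m$ of length less than $kq$. It is preceded by $g$ in $R_i$ and by $a$ in $R_j$. So for $kq\le n<2kq$, the suffixes of length $n$ of the $R_j$ are $k$ distinct words, each with at least two extensions to the right. Hence $p_\zeta(n+1)-p_\zeta(n)\ge k$ in this range, and $p_\zeta(2kq)\ge k^2q$. Letting $m\to\infty$ gives $\gamma(\zeta)\geq k/2$.
\end{proof}

Repetitions also survive passage to a first return map, which strengthens the conclusion of Theorem~\ref{main}.

\begin{prop}
If $k_{n+1}>\ace(X_{\zeta_n})+2$ for all $n$ in Step 4, then no two of the systems $(X_{\zeta_n},T_{\zeta_n})$ are Kakutani equivalent.
\end{prop}

\begin{proof}
Let $X$ and $Y$ be Kakutani equivalent infinite minimal subshifts, and let $k\geq1$ be an integer with $\ace(X)>k+1$. We show that $\ace(Y)\ge k$. The proposition follows on taking $X=X_{\zeta_j}$, $Y=X_{\zeta_i}$ and $k=k_j-2$ for $i<j$.

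Write $T$ for the shift on $X$, and let $h\colon U\to W$ conjugate the first return maps to clopen sets $U\subset X$ and $W\subset Y$. For $x\in U$ put $\theta(x)=y_0\cdots y_{t-1}$, where $y=h(x)$ and $t$ is the first return time of $y$ to $W$. For $x\notin U$ let $\theta(x)$ be the empty word. Every non-empty product $\theta(x)\theta(Tx)\cdots\theta(T^ix)$ occurs in $Y$. The map $\theta$ is locally constant, so it depends only on $x_{-\rho}\cdots x_\rho$ for some $\rho$.

For arbitrarily large $n\ge2\rho$, some $x\in X$ has period $n$ on $[-\rho,(k+1)n-\rho)$. The sequence $\theta(T^ix)$, $0\le i<kn$, then has period $n$. Hence $z^k$ occurs in $Y$, where $z=\theta(x)\cdots\theta(T^{n-1}x)$. Return times to $U$ are bounded, so $|z|\to\infty$ as $n\to\infty$. Thus $\ace(Y)\ge k$.
\end{proof}

\begin{example}
Consider the Sturmian substitution $\sigma(a)=ab$, $\sigma(b)=abb$, which also serves as an example in \cite{BK}. In terms of the Fibonacci numbers $F_1=F_2=1$, $F_3=2,\dots$, the incidence matrix of $\sigma^N$ is
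\[
\begin{pmatrix}F_{2N-1}&F_{2N}\\F_{2N}&F_{2N+1}\end{pmatrix}.
\]
For $N\ge2$ and $k=F_{2N-1}-1$, a rearrangement of the form \eqref{form} is
\[
\zeta(a)=a^{k+1}\,b^{F_{2N}},\qquad
\zeta(b)=a^k\,b\,a^{F_{2N}-k}\,b^{F_{2N+1}-1}.
\]
For instance, $N=3$ gives $a\mapsto a^5b^8$ and $b\mapsto a^4ba^4b^{12}$. All these systems are strong orbit equivalent to $(X_\sigma,T_\sigma)$. Here $\ell=F_{2N+2}$, so by \eqref{bounds} the systems obtained from $N$ and $N'$ are non-isomorphic whenever $F_{2N'-1}-1>2F_{2N+2}^4$.
\end{example}

\end{document}
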